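# Near polygons containing the Hall–Janko near octagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishnoi and De Bruyn proved that the $G_2(4)$ near octagon $G$ is the unique near octagon of order $(2,10)$ containing an isometric copy of the Hall–Janko near octagon $\mathsf{HJ}$. We show that a full copy of $\mathsf{HJ}$ in an arbitrary near polygon is automatically isometric, and that it is either convex or contained in a unique copy of $G$. We then classify all near octagons containing $\mathsf{HJ}$, with no assumption on order, line sizes or finiteness. Apart from $\mathsf{HJ}$, they are exactly the geometries obtained from $G$ by enlarging a set of pairwise non-opposite quads from $W(2)$ to $Q(5,2)$.

## 1. Introduction

A *near polygon* is a connected partial linear space of finite diameter with the following property.

> **(NP)** For every point $x$, every line contains a unique point nearest to $x$.

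Distances are measured in the collinearity graph. A *near octagon* is a near polygon of diameter 4. We allow infinitely many points, and lines of any size at least 2.

A *subgeometry* is always full: its lines are entire lines of the ambient geometry. It is *isometric* if its own distance agrees with the ambient one. It is *convex* if it is a subspace containing every shortest path between two of its points.

### Previous results

Cohen and Tits [4] proved that $\mathsf{HJ}$, which has 315 points and order $(2,4)$, is the unique regular near octagon with parameters $(2,4;0,3)$. Bishnoi and De Bruyn [1] constructed the near octagon $G$, which has 4095 points and order $(2,10)$ and contains $\mathsf{HJ}$. In [2] they characterized the members of the "Suzuki tower"
$$\mathrm H(2,1)\subset \mathrm H(2)^D\subset\mathsf{HJ}\subset G .$$
Their result for the top of the tower is the following.

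> **[2, Theorem 1.3].** $G$ is the unique near octagon of order $(2,10)$ containing $\mathsf{HJ}$ as an isometric subgeometry.

De Bruyn [6] later gave a different characterization of $G$, which assumes a line spread and a family of $W(2)$-quads forming the hexagon $\mathrm H(4)^D$. To my knowledge, none of the hypotheses of [2, Theorem 1.3] has been removed before.

### New results

The first theorem has no hypothesis on order, diameter or isometry.

**Theorem A.** *Let $N$ be any near polygon and $H\cong\mathsf{HJ}$ a subgeometry of $N$.*

1. *$H$ is isometric in $N$.*
2. *If $H$ is not convex, then it is a subgeometry of exactly one subgeometry of $N$ isomorphic to $G$. This copy of $G$ is isometric in $N$.*

Convex copies do occur, for example in the direct product of $\mathsf{HJ}$ and a line.

In diameter 4 we obtain a complete classification. The quads of $G$ are copies of $W(2)$, and they are the lines of a generalized hexagon $\Delta\cong \mathrm H(4)^D$. For a set $S$ of quads, let $G(S)$ be the geometry obtained by enlarging each $Q\in S$ to a copy $\widetilde Q$ of $Q(5,2)$. This adds 12 new points and 30 new lines for each $Q\in S$. Call $S$ *admissible* if no two of its members are opposite in $\Delta$.

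**Theorem B.** *Up to isomorphism, the near octagons having a subgeometry isomorphic to $\mathsf{HJ}$ are exactly $\mathsf{HJ}$ and the geometries $G(S)$ with $S$ admissible. Moreover, $G(S)\cong G(S')$ if and only if an automorphism of $G$ maps $S$ to $S'$.*

**Corollary C.** *Let $N$ be a near octagon properly containing $\mathsf{HJ}$ as a subgeometry.*

1. *All lines of $N$ have three points, and $N$ has $4095+12k$ points with $0\le k\le21$. Every such $k$ occurs.*
2. *If no point of $N$ is on exactly five lines, or if all points are on the same number of lines, then $N\cong G$.*

Part 2 contains [2, Theorem 1.3]. It also shows that no near octagon with an order properly contains $G$. This answers, for such octagons, the question in [2, Remark 1.5] of whether the tower can be continued.

We use valuations, introduced by De Bruyn and Vandecasteele [7], and the list of valuations of $\mathsf{HJ}$ obtained by computer in [1, 2]. No further computation is needed. Lemma 6.1(d) and the lifting of lines in Lemma 6.2 adapt arguments from [2, Section 5]. There the lifting gives a covering map, and the order $(2,10)$ is used to make it bijective. Here we show that (NP) alone forces this.

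## 2. Preliminaries

We write $x\sim y$ if $x$ and $y$ are distinct and collinear. By (NP), three pairwise collinear points lie on a line.

### Standard facts

**(N1)** [3, Lemma 1]. For two lines $K,L$ of a near polygon, one of the following holds.

- There are $x\in K$ and $y\in L$ with $d(x',y')=d(x',x)+d(x,y)+d(y,y')$ for all $x'\in K$, $y'\in L$.
- The lines are *parallel*: each point of either line is at distance $d(K,L)$ from exactly one point of the other.

**(N2)** [9, Proposition 2.5]. A *quad* is a convex subspace that is a nondegenerate generalized quadrangle. Suppose two points at distance 2 have two common neighbours, and one of the four joining lines has at least three points. Then the two points lie in a unique quad, which is the smallest convex subspace containing them.

**(N3)** [5, Section 1.10], [8]. A nondegenerate generalized quadrangle with three points on every line is the $3\times3$ grid, $W(2)$ or $Q(5,2)$. (Finiteness is automatic, by a theorem of Cameron.) Any isomorphism between $W(2)$-subquadrangles of two copies of $Q(5,2)$ extends to those copies. Each of the 12 points of $Q(5,2)$ outside a $W(2)$-subquadrangle is on five lines. These meet the subquadrangle in the five points of an *ovoid*, that is, a set meeting each of its lines once.

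A *valuation* of a geometry is a function from its points to the integers, with minimum 0, such that on each line one point has some value $m$ and all others have value $m+1$.

**(N4)** A valuation of $W(2)$ is either the distance from a point, or takes only the values 0 and 1 and has an ovoid as its zero set.

To see (N4), let $g$ be a zero. A point of value 2 is not collinear with $g$, and the value 2 propagates along the connected graph on the eight points at distance 2 from $g$. If no point has value 2, then every line has exactly one zero.

### The near octagon $G$

The following facts are from [1, Theorems 1.1 and 1.2, Section 4.1].

**(G1)** $G$ has a distinguished partition into lines, the *spread lines*. Every quad is a copy of $W(2)$ and is the union of five spread lines. Every other line is in a unique quad. The spread lines and the quads are the points and lines of a generalized hexagon $\Delta\cong\mathrm H(4)^D$ of order $(4,4)$.

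**(G2)** Every point $x$ has distance at most 2 from every quad $Q$, and has a *gate* in $Q$. This is a point $g\in Q$ with $d(x,y)=d(x,g)+d(g,y)$ for all $y\in Q$.

Write $x^*$ for the spread line through $x$, and $\delta$ for the distance in the collinearity graph of $\Delta$. The incidence graph of $\Delta$ has girth 12, so its non-backtracking paths of length at most 6 are geodesics.

Paths in $G$ project to walks in $\Delta$. Conversely, a path $x^*=X_0,\dots,X_k$ in $\Delta$ lifts uniquely to a path $x=x_0\sim\dots\sim x_k$ with $x_i\in X_i$. This gives:

**(G3)** For every spread line $Y$ we have $d(x,Y)=\delta(x^*,Y)$. The lift of any geodesic from $x^*$ to $Y$ ends at the point of $Y$ nearest to $x$.

Two distinct quads meet in a spread line, or are disjoint and both meet a third quad, or are opposite. In the last case every point of either quad has distance 2 from the other.

**Lemma 2.1.** *Let $O_1,O_2$ be ovoids of distinct quads $Q_1,Q_2$ of $G$.*

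(a) *For every point $x$ there is $c\in O_2$ with $d(x,c)=d(x,Q_2)+2$.*

(b) *There are $c_i\in O_i$ with $d(c_1,c_2)\ge3$. If $Q_1\cap Q_2=\emptyset$, they can be chosen with $d(c_1,c_2)=4$.*

*Proof.* The gate of $x$ is equal or collinear to at most three of the five points of $O_2$. This gives (a). The ovoid $O_1$ meets every spread line of $Q_1$. So it has a point outside $Q_2$, and a point at distance 2 from $Q_2$ if the quads are disjoint. Now apply (a). ∎

### Valuations of $\mathsf{HJ}$

In $H\cong\mathsf{HJ}$, two points at distance 2 have a unique common neighbour.

Three distinct valuations $f_1,f_2,f_3$ of $H$ form a *$V$-line* if there are integers $a_i$ such that, for each $u\in H$, the numbers $f_i(u)+a_i$ are $m,m+1,m+1$ in some order, for some $m$ depending on $u$. This is the relation $f_1*f_2=f_3$ of [2].

**(V1)** [2, Table 3]. The valuations of $H$ form five orbits under $\operatorname{Aut}(H)$.

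| Type | Number | Numbers of points with value $0,1,2,3,4$ |
|---|---|---|
| A | 315 | 1, 10, 80, 160, 64 |
| B | 630 | 1, 10, 112, 192, 0 |
| C | 3150 | 1, 26, 128, 160, 0 |
| D | 1008 | 5, 110, 200, 0, 0 |
| E | 2016 | 25, 130, 160, 0, 0 |

Type A consists of the functions $d_H(p,\cdot)$. For types A and B, the ten points of value 1 are necessarily the ten neighbours of the zero.

**(V2)** [2, Table 4]. Every $V$-line has one of the types AAA, ABB, ACC, BBB, BBC, CCC, CDD, DDD, DEE, EEE.

If $H$ is a subgeometry of a near polygon $N$ and $x\in N$, put
$$\rho_x=d_N(x,\cdot)|_H,\qquad h(x)=d_N(x,H),\qquad f_x=\rho_x-h(x).$$
By (NP), $f_x$ is a valuation of $H$. Its type is called the type of $x$.

**(V3)** [1, Section 4.2 and Appendix], [2, Section 5]. Every subgeometry $H\cong \mathsf{HJ}$ of $G$ is isometric, and every point of $G\setminus H$ is at distance 1 from $H$. The map $x\mapsto f_x$ is a bijection from the points of $G$ to the valuations of types A, B and C. It maps the lines of $G$ onto the $V$-lines of types AAA, ABB, ACC, BBC and CCC.

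The next lemma does not require $H$ to be isometric.

**Lemma 2.2.** *Let $H\cong\mathsf{HJ}$ be a subgeometry of a near polygon $N$. If $x\sim y$ and $f_x\ne f_y$, then the line $xy$ has exactly three points $x,y,z$, and $\{f_x,f_y,f_z\}$ is a $V$-line. The function $\rho_z$ is determined by $\rho_x$ and $\rho_y$.*

*Proof.* If all points of $H$ had the same nearest point on $xy$, then $\rho_x-\rho_y$ would be constant. Since $H$ is connected, the nearest point therefore varies along some line $L$ of $H$. By (N1), $L$ and $xy$ are parallel. So $xy$ has three points, and their valuations attain their minima on $L$ at different points.

By (NP) these valuations form a $V$-line. Also by (NP), $\rho_z(u)=\rho_x(u)-1$ if $\rho_x(u)=\rho_y(u)$, and $\rho_z(u)=\max(\rho_x(u),\rho_y(u))$ otherwise. ∎

## 3. The geometries $G(S)$

By (N3), $G(S)$ is well defined up to isomorphism. For $|S|=1$ it is an instance of the familiar amalgam of two graphs along a gated subgraph.

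**Proposition 3.1.** *$G$ is isometric in $G(S)$. The geometry $G(S)$ is a near octagon if and only if $S$ is admissible.*

*Proof.* All neighbours of a new point of $\widetilde Q$ lie in $Q$, which has diameter 2. So new points give no shortcuts, and $G$ is isometric. Each $\widetilde Q$ is isometric too. If $x\in G$ has gate $g$ in $Q\in S$, then
$$d(x,y)=d(x,g)+d(g,y)\le4\qquad\text{for all }y\in\widetilde Q.\tag{1}$$
Hence (NP) holds for every point of $G$ and every line of $G(S)$.

Next let $y\in\widetilde Q$ be new and let $K$ be a line of $G$. By (G2) and (NP) in $G$, there are two possibilities. Either the points of $K$ are equidistant from $Q$ and their gates form a line of $Q$, or they all have the same gate. In both cases (1) gives (NP) for $y$ and $K$.

Suppose that $S$ is admissible. It remains to consider a new point $y\in\widetilde Q_1$ and the points and lines of $\widetilde Q_2$, where $Q_2\ne Q_1$. There are spread lines $M_i\subset Q_i$ with $k=\delta(M_1,M_2)=d(Q_1,Q_2)\le1$. Let $\theta:M_1\to M_2$ be the nearest-point bijection. For $a\in\widetilde Q_1$, let $a_1$ be the point of $M_1$ nearest to $a$.

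By (G3), a point $a\in Q_1$ has gate $\theta a_1$ in $Q_2$, at distance $d(a,a_1)+k$. So for $b\in\widetilde Q_2$, equation (1) gives
$$
\begin{aligned}
d(y,b)&=\min_{a\in Q_1}\big(d(y,a)+d(a,a_1)+k+d(\theta a_1,b)\big)\\
&=\min_{m\in M_1}\big(d(y,m)+k+d(\theta m,b)\big)\\
&=1+k+d(\theta y_1,b).
\end{aligned}
$$
This is at most 4, and it gives (NP) for $y$ and every line of $\widetilde Q_2$. Thus $G(S)$ is a near octagon.

Conversely, suppose that $Q_1,Q_2\in S$ are opposite. Take a new point $y\in\widetilde Q_1$ and a point $g\in Q_1$ not collinear with $y$. Let $c$ be the gate of $g$ in $Q_2$. Then $g$ is the gate of $c$ in $Q_1$, so $d(y,c)=4$ by (1). Every new point of $\widetilde Q_2$ has distance at least $1+2+1$ from $y$. So all points of a new line of $\widetilde Q_2$ through $c$ have distance at least 4 from $y$. This is impossible in a near octagon. ∎

## 4. The position of $\mathsf{HJ}$ in $G$

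Fix a subgeometry $H\cong\mathsf{HJ}$ of $G$. Let $B$ and $C$ be the sets of points of types B and C, and put $G_0=H\cup C$. By (V3), $G_0$ is a subspace. Let $\pi(x)$ be the unique point of $H$ nearest to $x$.

Call a quad *inner* if it meets $H$, and *outer* otherwise. An *ordinary line* is a non-spread line of an outer quad.

**Lemma 4.1.**

(a) *Each line $L$ of $H$ is in a unique quad $Q_L$. The five quads through $p\in H$ are the $Q_L$ with $p\in L$. The set $B$ is the union of the sets $p^*\setminus\{p\}$, $p\in H$.*

(b) *The set $R_L=Q_L\cap G_0$ is a $3\times3$ grid, the union of $L$ and two spread lines in $C$. Outer quads are contained in $C$. Each point of $C$ is in one inner quad and four outer quads.*

(c) *For $p,u\in H$ we have $\delta(p^*,u^*)=\min(d(p,u),3)$.*

(d) *If $x\ne y$ are on an ordinary line, then $d(\pi x,\pi y)=3$, and $y$ is the only common neighbour of $x$ and $\pi y$.*

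(e) *The five zeros of any valuation of type D are pairwise at distance 4 in $H$.*

*Proof.* (a) No quad contains two non-collinear points of $H$. Otherwise one of their three common neighbours would lie outside $H$ and have two neighbours in $H$. Every quad through $p$ contains $p^*$, so $p^*$ is not a line of $H$. The five lines of $H$ through $p$ therefore lie one in each quad through $p$. Note that $\pi(Q_L)=L$.

Every neighbour of a point $b\in p^*\setminus\{p\}$ lies in one of these quads. So only neighbours of $p$ can have $f_b$-value 1, and $b$ has type B. This accounts for all 630 points of $B$.

(b) Three spread lines of $Q_L$ meet $L$, and the other two lie in $C$. For $p\in L$, the line of $Q_L$ through $p$ other than $L$ and $p^*$ meets both of the latter. This gives the grid. A quad meeting $B$ is inner, by (a). An inner quad through $c\in C$ must contain the non-spread line $c\,\pi(c)$, which lies in exactly one quad.

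(c) If $\delta(p^*,u^*)=1$, then $p,u$ lie in a quad and so are collinear. If $\delta(p^*,u^*)=2$, the middle spread line is in two inner quads. By (a) and (b) it is $m^*$ for some $m\in H$, and $p\sim m\sim u$. The rest follows from (G3).

(d) By (b), the path $(\pi x)^*,x^*,y^*,(\pi y)^*$ is a geodesic of $\Delta$. So $d(\pi x,\pi y)=3$, and no quad contains both $x$ and $\pi y$. Now apply (N2).

(e) Let $Q$ be an outer quad and $y$ a new point of the near octagon $G(\{Q\})$. Let $O$ be the ovoid of neighbours of $y$. The zero set of $f_y$ is $\pi(O)$.

Take distinct $c,c'\in O$. By (G3), the gate of $\pi c$ in the inner quad through $c'$ is the point $g\in c'^*$ collinear with $c$, and $d(\pi c,g)=2$. Since $g\neq c'$, we have $d(g,\pi c')=2$. Hence $d(\pi c,\pi c')=4$.

So $f_y$ has five zeros, pairwise at distance 4, and it has type D. The valuations of type D form a single orbit, which proves (e). ∎

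## 5. Proof of Theorem A(1)

Let $H\cong\mathsf{HJ}$ be a subgeometry of a near polygon $N$. Identify it with the copy of $\mathsf{HJ}$ in $G$ from Section 4. For $p\in H$, the valuation $f_p=d_N(p,\cdot)|_H$ has the single zero $p$, so it has type A, B or C. We must exclude types B and C.

Suppose that $f_p$ has type C, and let $c\in C$ be the corresponding point of $G$. Let $L=\{p,q,r\}$ be any of the five lines of $H$ through $p$. By Lemma 2.2, (V2) and (V3), the triple $\{f_p,f_q,f_r\}$ corresponds to a line of $G$ through $c$ whose image under $\pi$ is $L$. This line is not ordinary, by Lemma 4.1(d). So it lies in the unique inner quad $Q_{L_0}$ through $c$, and $L=L_0$. This cannot hold for all five lines $L$.

Thus every $f_p$ has type A or B. By (V1), two points of $H$ that are collinear in $N$ are collinear in $H$.

Suppose that $f_p$ has type B. Since $112>80$, there is $u\in H$ with $d_N(p,u)=2$ and $d_H(p,u)\ge3$. A common neighbour $e$ of $p$ and $u$ lies outside $H$. So $f_e$ has at least two zeros and has type D or E. By Lemma 2.2 it is on a $V$-line with $f_p$, contrary to (V2). ∎

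## 6. Proof of Theorem A(2)

We keep the notation of Section 5. Write $d$ for distance in $N$ and $d_G$ for distance in $G$.

A point $x\in N$ with $h(x)=1$ is collinear with a point of type A. By Lemma 2.2 and (V2) it has type A, B or C, so it has a unique neighbour $\pi(x)$ in $H$. Let $B_N$ and $C_N$ be the sets of points with $h=1$ of types B and C, and put $X=H\cup B_N\cup C_N$. By (V3) there is a unique map $\varphi:X\to G$ such that
$$d(x,u)=d_G(\varphi x,u)\qquad\text{for all }u\in H.$$

Suppose that $H$ is not convex. It is a subspace, by Theorem A(1). So there are $p,u\in H$ and $x\notin H$ with $x\sim p$ and $d(x,u)=d(p,u)-1$. This point $x$ does not have type A. Hence
$$B_N\cup C_N\neq\emptyset.\tag{2}$$
The rest of this section uses only (2).

**Lemma 6.1.**

(a) *If $x,y\in X$, $x\sim y$ and $\varphi x\sim\varphi y$, then the line $xy$ lies in $X$ and $\varphi$ maps it bijectively onto a line of $G$.*

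(b) *If $x\in C_N$, $e\sim x$ and $h(e)\le1$, then $e\in X$ and $\varphi e\sim\varphi x$.*

(c) *Let $x,y\in C_N$ with $1\le d(\pi x,\pi y)\le3$. Every common neighbour $e$ of $x$ and $y$ lies in $X$, and $\varphi e$ is a common neighbour of $\varphi x$ and $\varphi y$.*

(d) *Every point of $B_N$ has a neighbour in $C_N$.*

*Proof.* (a) Apply Lemma 2.2 in both $N$ and $G$.

(b) If $e$ is on the line $x\,\pi(x)$, use (a). Otherwise $h(e)=1$ and $\pi e\ne\pi x$. So $f_x$ and $f_e$ are on a $V$-line, which is not of type CDD. By (V2) and (V3), $f_e$ is the valuation of a neighbour $y$ of $\varphi x$ in $G$. Since $\pi y=\pi e\ne\pi x$, we have $y\notin H$. Thus $e\in X$ and $\varphi e=y$.

(c) If $h(e)=2$, then $\pi x$ and $\pi y$ are zeros of $f_e$, which therefore has type D or E. It lies on a $V$-line with $f_x$, so it has type D. This contradicts Lemma 4.1(e). Hence $h(e)\le1$, and (b) applies.

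(d) Let $e\in B_N$ and $p=\pi e$. Since $112>80$, there is $u\in H$ with $d(e,u)=3$ and $d(p,u)\ge3$. Choose $a\sim e$ with $d(a,u)=2$. Then $a\ne p$, so $a\notin H$. Also $d(a,p)\le2$.

If $h(a)=2$, then $p$ and $u$ are zeros of $f_a$, so $f_a$ has type D or E. It is then on a $V$-line with $f_e$, contrary to (V2). So $h(a)=1$, and $f_a(p),f_a(u)\le1$. For types A and B this would force $d(p,u)\le2$. Hence $a\in C_N$. ∎

### The points of type C

**Lemma 6.2.** *The map $\varphi:C_N\to C$ is bijective. After identifying $H\cup C_N$ with $G_0$ by $\varphi$, the geometries $N$ and $G$ induce the same collinearity relation and the same lines on $G_0$.*

*Proof.* **Lifting.** Let $x\in C_N$, and let $v\ne\varphi x$ lie on an ordinary line through $\varphi x$. Then $d(x,\pi v)=2$. Let $y$ be a common neighbour of $x$ and $\pi v$. By Lemmas 6.1(b) and 4.1(d), $\varphi y=v$. So, by Lemma 6.1(a), every ordinary line through $\varphi x$ lifts to a line through $x$.

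**Surjectivity.** The set $\varphi(C_N)$ is nonempty, by (2) and Lemma 6.1(d). The ordinary lines of an outer quad connect its 15 points, since each component contains a line and three disjoint lines meeting it, hence at least nine points. So $\varphi(C_N)$ contains every outer quad that it meets. The same then holds for its complement in $C$.

A nonempty subset of $C$ with this property contains at least $5+60+720=785$ spread lines. This follows by counting outwards from one outer quad, using Lemma 4.1(b) and girth 12. As $C$ has only 1050 spread lines, the complement is empty.

**Injectivity.** Suppose that $x\neq x'$ in $C_N$ have the same image. Put $p=\pi x=\pi x'$. Lift an ordinary line to a line $\{x,y,z\}$, and put $q=\pi y$. Consider the lines
$$K=\{p,x',s\},\qquad M=\{q,y,t\}.$$
By Lemma 6.1(a), $x\notin K$ and $s,t\in C_N$. We have $d(p,q)=3$ and $d(p,y)=d(x',q)=2$.

In $G$, the lines $\varphi K$ and $\varphi M$ contain the collinear points $\varphi x,\varphi y$ and the points $p,q$ at distance 3. So they are not parallel, and (N1) gives $d_G(\varphi s,\varphi t)=3$.

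If $K$ and $M$ were parallel, then $p$ would be matched with $y$, and $x'$ with $q$, both at distance 2. This would give $d(s,t)=2$, contradicting Lemma 6.1(c). So they are not parallel, and (N1) gives $x'\sim y$.

Now $K$ and $\{x,y,z\}$ are disjoint lines with $p\sim x$ and $x'\sim y$. They are therefore parallel, and $s\sim z$. By Lemma 6.1(b), $\varphi z$ is collinear with both $\varphi s$ and $\varphi x$, so it lies on $\varphi K$. This contradicts $d(p,\pi z)=3$.

**Lines.** Identify $H\cup C_N$ with $G_0$. By Lemma 6.1(b), collinearity in $N$ implies collinearity in $G$. The lines of $H$, the lines of type ACC and the ordinary lines are lines of $N$. It remains to treat spread lines in $C$.

Let $x,x'$ be distinct points of such a line. Take an ordinary line $\{x',y,z\}$, lying in an outer quad $Q$. Of the three common neighbours of $x$ and $y$ in $Q$, one is on neither $x^*$ nor $y^*$. It is joined to both by ordinary lines, so $d(x,y)=2$. Likewise $d(x,z)=2$. By (NP), $x\sim x'$ in $N$. Lemma 6.1(a) finishes the proof. ∎

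**Lemma 6.3.** *The distances $d$ and $d_G$ agree on $G_0$.*

*Proof.* It suffices to consider $c,w\in C$ with $d_G(c,w)\ge2$. For such a pair, $d(c,w)\ge2$ by Lemma 6.2.

**(i) $d_G(c,w)=3$ and $\delta(c^*,w^*)=3$.** There are five geodesics from $c^*$ to $w^*$. One begins with an inner quad, and one ends with an inner quad. Choose a geodesic that does neither. By (G3) it lifts to a path $c\sim a\sim e\sim w$ inside $C$. By Lemma 6.2, $d(c,e)=2$, and no point of the line $ew$ is nearer to $c$. So $d(c,w)=3$.

**(ii) $d_G(c,w)=2$.** If $c,w$ lie in a common quad, they lie in an outer quad or in a grid $R_L$. Then $d(c,w)=2$.

Otherwise $\delta(c^*,w^*)=2$. Choose an outer quad through $w$ that is not on the geodesic from $c^*$ to $w^*$, and an ordinary line $\{w,y,z\}$ in it. By (i), $d(c,y)=d(c,z)=3$. So $d(c,w)=2$ by (NP).

**(iii) $d_G(c,w)=3$ and $\delta(c^*,w^*)=2$.** By (ii) and Lemma 6.2, the point of $w^*$ nearest to $c$ is the same in $N$ and in $G$, and has distance 2. So $d(c,w)=3$.

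**(iv) $d_G(c,w)=4$.** Call a spread line $W\subset C$ *bad* if $\delta(c^*,W)=3$ and $d(c,W)=2$. By (i) and (NP), it suffices to show that there are no bad lines. We bound their number in two ways.

A bad line contains a point $v$ with $d(c,v)=2$ and $d_G(c,v)\geq3$. Then $\pi v\ne\pi c$, and Lemma 6.1(c) forces $d(\pi c,\pi v)=4$. So $d(c,\pi v)\ge3$, and $v$ is the point of the line $v\,\pi(v)$ nearest to $c$. Thus the line $v\,\pi(v)$ determines $v$. There are 64 points of $H$ at distance 4 from $\pi c$, each on five lines of type ACC. Hence there are **at most 320** bad lines.

Now let $Q$ be an outer quad containing a bad line $W$. Let $g$ be the gate of $c$ in $Q$, computed in $G$. Then $d_G(c,g)=2$ and $g\notin W$. By (ii) and Lemma 6.2, the minimum of $d(c,\cdot)$ on $Q$ is 2, and it is attained both at $g$ and on $W$. By (N4) it is attained on an ovoid. So the four spread lines of $Q$ other than $g^*$ are all bad.

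Each bad line is in four outer quads. Counting outwards from $Q$ along paths of lengths 1, 3 and 5 in the incidence graph of $\Delta$, we find **at least $4+36+324=364$** bad lines. They are distinct because the girth is 12. This contradicts the upper bound, so there are no bad lines. ∎

### The points of type B

By (N2), each grid $R_L$ lies in a unique quad $T_L$ of $N$. We need two observations.

**(T1)** *If $e\in T_L\setminus R_L$, then $e\in B_N$, $\pi e\in L$, and $e$ has exactly two neighbours in $R_L\cap C$.*

Indeed, $e$ has one neighbour on $L$ and one on each spread line of $R_L$. By Lemma 6.1(b), $e\in X$ and $\varphi e$ is collinear with these points. So $\varphi e\in Q_L$ by (G2). Since $Q_L\cap G_0=R_L$, the point $e$ is not in $G_0$.

**(T2)** *If $e\in B_N$ is collinear with $c\in R_L\cap C$, then $e\in T_L$.*

Indeed, a quad of $G$ containing $\varphi e$ and $c$ is inner, so it is $Q_L$. Hence $\pi e\in L$, and $e$ is a common neighbour of the non-collinear points $\pi e$ and $c$ of $R_L$.

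Call a point of $B_N$ *shared* if it lies in $T_L$ for at least two lines $L$. If $e$ is shared, then so is the third point of the line $e\,\pi(e)$.

**Lemma 6.4.**

(a) *If $L\ne L'$ are lines of $H$ through $p$, then $T_L\cap T_{L'}$ contains a point $e\in B_N$ with $\pi e=p$.*

(b) *If $e\sim e'$ are shared, then $\varphi e\sim\varphi e'$.*

(c) *For $p\in H$, there are exactly two shared points collinear with $p$. Together with $p$ they form a line $M(p)$, which lies in all five $T_L$ with $p\in L$.*

*Proof.* (a) In $G$, take $b\in p^*\setminus\{p\}$ and neighbours $c\in R_L\cap C$, $c'\in R_{L'}\cap C$ of $b$. Then $\delta(c^*,c'^*)=2$, so $b$ is their only common neighbour in $G$. Also $d(\pi c,\pi c')=2$. By Lemma 6.3, $c$ and $c'$ have a common neighbour $e$ in $N$. Lemma 6.1(c) gives $\varphi e=b$. Now apply (T2).

(b) Put $p=\pi e$ and $p'=\pi e'$. If $p=p'$, then $p,e,e'$ lie on a line, and Lemma 6.1(a) applies.

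Otherwise $f_e(p')=1$, so $p$ and $p'$ lie on a line $L$ of $H$. Choose lines $K,K'\neq L$ with $e\in T_K$ and $e'\in T_{K'}$. By (T1), choose neighbours $c\in R_K\cap C$ of $e$ and $c'\in R_{K'}\cap C$ of $e'$.

The path $c^*,p^*,p'^*,c'^*$ is a geodesic of $\Delta$, and $d_G(c,c')=d(c,c')\le3$ by Lemma 6.3. By (G3), its lift starting at $c$ ends at $c'$. The two middle points of the lift are the neighbour of $c$ on $p^*$ and the neighbour of $c'$ on $p'^*$. These are $\varphi e$ and $\varphi e'$.

(c) Fix a line $L$ of $H$ through $p$ and a point $p'\in L\setminus\{p\}$. By (a), fix a shared point $e'\in T_L$ with $\pi e'=p'$.

Let $M$ be any line of $T_L$ through $p$ containing a shared point. The neighbour $e$ of $e'$ on $M$ is not $p$, so it is shared. By (b) and Lemma 6.1(a), the line $ee'$ maps onto the unique line of $G$ through $\varphi e'$ that meets $p^*$. That line has type BBC, and its point $c\in C$ does not depend on $M$. So $e$ is the third point of the line $e'c$ of $N$, and $M=pe$ is uniquely determined.

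Thus each of the five quads $T_L$ through $p$ has at most one such line. By (a), any two of them have such a line in common. This proves (c). ∎

By Lemma 6.4(c), $\varphi$ maps the shared points bijectively onto $B$. We identify them with $B$, so that the points of $G$ are now points of $N$. By Lemmas 6.1(b) and 6.4(b), points of $G$ that are collinear in $N$ are collinear in $G$.

Conversely, every line of $G$ is a line of $N$. The lines in $G_0$ were treated in Lemma 6.2, and the lines of type ABB are the $M(p)$. Let $\{b,b',c\}$ be a line of type BBC in $Q_L$. Inside $T_L$, the point $b'$ has a neighbour on $M(\pi b)$. This neighbour is also collinear with $b'$ in $G$, so it is $b$. Now Lemma 6.1(a) applies.

So $G$ is a subgeometry of $N$.

### Isometry of $G$

We know that $d(x,y)=d_G(x,y)$ whenever $d_G(x,y)\le2$, and that $d(x,y)\geq2$ otherwise. Let $x\in G$, and let $Q$ be a quad of $G$ in which $x$ has gate $g$. Then $g$ is also a point of $Q$ nearest to $x$ in $N$, and $d(x,g)=d_G(x,g)$.

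If $d_G(x,g)\le1$, then $g$ is the only nearest point. By (N4), $d(x,\cdot)=d_G(x,\cdot)$ on $Q$. If $d_G(x,g)=2$, then (N4) gives the same conclusion provided that some $w\in Q$ has $d(x,w)=4$.

Every quad has at least nine points in $G_0$, while only seven of its points are equal or collinear to $g$. So in the second case there is $w\in Q\cap G_0$ with $d_G(x,w)=4$. For $x\in G_0$, Lemma 6.3 gives $d(x,w)=4$. Hence $d=d_G$ on $G_0\times G$. By symmetry, $d(x,w)=4$ then holds for arbitrary $x\in G$ as well. Hence $d=d_G$ on $G\times G$.

### Uniqueness of $G$

Let $G'\cong G$ be a subgeometry of $N$ having $H$ as a subgeometry. A point of type C in $G'$ has distance 1 from $H$ and distance at most 2 from at least 27 points of $H$. By (V1) it lies in $C_N$. So these 3150 points form $C_N$.

A point of type B in $G'$ has distance 1 from $H$, lies outside $C_N$, and has ten neighbours in $C_N$. By Lemma 6.1(b) it lies in $B_N$, and by (T1) and (T2) it is shared.

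Hence $G'$ and $G$ have the same points. Every line of $N$ inside this point set is a line of $G$, and the two geometries have equally many lines. So $G'=G$. This completes the proof of Theorem A. ∎

## 7. Proofs of Theorem B and Corollary C

Proposition 3.1 shows that the listed geometries are near octagons containing $\mathsf{HJ}$. Conversely, let $N$ be a near octagon with a proper subgeometry $H\cong\mathsf{HJ}$. By Theorem A(1), $H$ is isometric, so $N$ has points outside $H$.

For every point $x$ we have $h(x)+\max f_x\le4$. By (V1), $h(x)\le2$, no point outside $H$ has type A, and points with $h=2$ have type D or E. So the points with $h=1$ are those of $B_N\cup C_N$. By Lemma 2.2 and (V2), a point with $h=2$ has type D, and all its neighbours with $h=1$ have type C.

In particular (2) holds. By Section 6 we have $H\subset G\subset N$, with $G$ isometric and $C_N=C$.

By (N2), each quad $Q$ of $G$ lies in a unique quad $\widetilde Q$ of $N$, and $\widetilde{Q_L}=T_L$. Every line of $\widetilde Q$ is disjoint from some line of $Q$, so it has three points. By (N3), either $\widetilde Q=Q$ or $\widetilde Q\cong Q(5,2)$. Let $S$ be the set of quads for which the latter holds.

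Call a point of $\widetilde Q\setminus Q$ *new for $Q$*. It is collinear with an ovoid of $Q$, so by (G2) it is not in $G$.

**Step 1. Every point $x\notin G$ is new for some quad.**

If $x\in B_N$, this follows from Lemma 6.1(d) and (T2). Otherwise $h(x)=2$ and $x$ has type D. Choose two zeros $p,p'$ of $f_x$ and a path
$$p\sim c\sim x\sim c'\sim p'.$$
Here $c,c'\in C$. By Lemma 4.1(e) this path is a geodesic.

We claim that $\delta(c^*,p'^*)=2$. Let $Q_L$ be the inner quad through $c$, and let $g$ be the gate of $p'$ in it. Since $p\in L$ and $d(p,p')=4$, we have $d(p',g)=\delta(p'^*,g^*)=2$. All points of $L$ have distance at least 3 from $p'$, so $g^*$ misses $L$ by Lemma 4.1(c). Therefore $g^*$ is a line of the grid $R_L$, and it meets the line $pc$. The intersection point has distance at most 3 from $p'$, so by (NP) it is $c$. This proves the claim. By symmetry, $\delta(c'^*,p^*)=2$.

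The points $p^*$ and $p'^*$ are opposite in $\Delta$. We have shown that $c^*$ is the neighbour of $p^*$ on one geodesic between them, and that $c'^*$ is the neighbour of $p'^*$ on one. If these geodesics were different, they would form an ordinary hexagon with $c^*$ and $c'^*$ as opposite vertices. Then $\delta(c^*,c'^*)=3$, contradicting $d_G(c,c')=d(c,c')=2$.

So the geodesics coincide, and $c,c'$ lie in a common quad $Q$. By convexity, $x\in\widetilde Q$.

**Step 2. No point is new for two quads.**

Such a point would be collinear with ovoids of two distinct quads. This contradicts Lemma 2.1(b), since $G$ is isometric.

**Step 3. If $x$ is new for $Q_1$, then every neighbour $y$ of $x$ lies in $\widetilde Q_1$.**

If $y\in G$, then $y$ is within distance 2 of every point of an ovoid of $Q_1$. Lemma 2.1(a) gives $y\in Q_1$.

Suppose instead that $y$ is new for some $Q_2\ne Q_1$. Any point of the ovoid of $x$ is within distance 3 of any point of the ovoid of $y$. By Lemma 2.1(b), $Q_1$ and $Q_2$ meet in a line. Inside $\widetilde Q_2$, the point $y$ has a neighbour $m$ on that line. So $y$ has two neighbours $x,m$ in the convex subspace $\widetilde Q_1$. Hence $y\in\widetilde Q_1$, contradicting Step 2.

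The three steps show that $N=G(S)$. By Proposition 3.1, $S$ is admissible.

In $G(S)$, a new point is on exactly five lines, while a point of $G$ is on at least eleven. So an isomorphism $G(S)\to G(S')$ restricts to an automorphism of $G$, and this automorphism maps $S$ to $S'$. Conversely, such an automorphism extends by (N3). This proves Theorem B. ∎

**Proof of Corollary C.** The quads of $G$ are the points of the split Cayley hexagon $\mathrm H(4)$, that is, the points of the parabolic quadric $Q(6,4)$. Two points of $\mathrm H(4)$ are non-opposite exactly when they are collinear on the quadric [10, Section 2.4]. So the admissible sets are exactly the subsets of the singular planes of $Q(6,4)$. Such a plane has 21 points, which gives part 1.

If $S\ne\emptyset$, then $G(S)$ has points on exactly five lines and points on at least eleven. This gives part 2. ∎

## References

1. A. Bishnoi and B. De Bruyn, *A new near octagon and the Suzuki tower*, Electron. J. Combin. 23(2) (2016), P2.35; arXiv:1501.04119.
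2. A. Bishnoi and B. De Bruyn, *Characterizations of the Suzuki tower near polygons*, arXiv:1510.07919.
3. A. E. Brouwer and H. A. Wilbrink, *The structure of near polygons with quads*, Geom. Dedicata 14 (1983), 145–176.
4. A. M. Cohen and J. Tits, *On generalized hexagons and a near octagon whose lines have three points*, European J. Combin. 6 (1985), 13–27.
5. B. De Bruyn, *Near Polygons*, Birkhäuser, 2006.
6. B. De Bruyn, *Characterizations of the $G_2(4)$ and $L_3(4)$ near octagons*, Electron. J. Combin. 28(4) (2021), P4.12.
7. B. De Bruyn and P. Vandecasteele, *Valuations of near polygons*, Glasgow Math. J. 47 (2005), 347–361.
8. S. E. Payne and J. A. Thas, *Finite Generalized Quadrangles*, 2nd ed., European Mathematical Society, 2009.
9. E. Shult and A. Yanushka, *Near $n$-gons and line systems*, Geom. Dedicata 9 (1980), 1–72.
10. H. Van Maldeghem, *Generalized Polygons*, Birkhäuser, 1998.
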